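\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Div}{Div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{introquestion}[introthm]{Question}

\title[Actions and moduli of planar Hamiltonian singularities]{Actions and moduli of planar Hamiltonian singularities}
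\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which degenerate equilibria of real analytic Hamiltonian systems with one degree of freedom the local actions are a complete symplectic invariant. Only the deformation class of the Hamiltonian is fixed, so its analytic moduli have to be recovered from the actions. The main step is a global Torelli theorem: if all branches of a plane curve singularity are real, the periods of one area form determine both the function and the form. We show that this fails, already for binary forms, when there are non-real branches.
\end{abstract}

\maketitle

\section{Introduction}

Let \(f : (\RR^2, 0) \longrightarrow (\RR, 0)\) be a real analytic Hamiltonian whose complexification has an isolated critical point, and let \(\omega\) be a real analytic \(2\)-form with \(\omega(0) \neq 0\). We call the pair \((f, \omega)\) a \emph{germ}. Two germs are \emph{isomorphic} if some real analytic local diffeomorphism \(\Phi\) satisfies \(f' \circ \Phi = f\) and \(\Phi^* \omega' = \omega\).

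Time along the Hamiltonian flow is measured by the Gelfand--Leray form \(\theta = \omega / \dd f\). If \(f\) changes sign, its real zero set divides a neighborhood of the origin into sectors. Fix an analytic transversal to each half-branch. In the \(j\)-th sector, the level \(f = t\) is an arc \(\sigma_j(t)\) between two transversals, and the flow runs through it in time
\[ T_j(t) = \int_{\sigma_j(t)} \theta. \]
Up to sign, this is the derivative of the area swept by the arc. The classes of the \(T_j\) modulo \(\RR\{t\}\) do not depend on the transversals, and we refer to them as the \emph{local actions} of the germ. If \(f\) has an extremum, its levels are ovals, and the local action is the integral of \(\theta\) over the oval.

It was proposed in \cite{BIT17} that a singular Lagrangian fibration should be determined by its action variables. This is not always so, and it is an open problem to find the degenerate singularities for which it is true, see \cite{BMMT18, KM21, Kud25}. The nondegenerate case in one degree of freedom is classical \cite{Vey77, DMT94}. Completeness of the actions has been proved for cusps and parabolic orbits \cite{BGK18, KM21}. Martynchuk and V\~u Ng\d{o}c \cite{MV23} treat all \(A_k\) singularities and show that completeness fails for \(y^2 + x^{2l}\) with \(l > 1\). Kudryavtseva \cite{Kud25} studies the unfoldings of \(A_k\) singularities.

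The singularities in these works are simple. One can therefore put the function in normal form first, and compare two area forms afterwards. For a fixed function, the second step is governed by a theorem of Fran\c{c}oise \cite{Fra78}: two area forms with the same class in the Brieskorn module are equivalent, see also \cite{CdV03, Gar04}. A general singularity, however, has moduli. An ordinary \(r\)-fold point has \((r-2)(r-3)/2\) of them. The question is then whether the actions determine the Hamiltonian itself.

A \emph{deformation} will be a family of germs \((f_s, \omega_s)\), \(s \in [0,1]\), piecewise real analytic in \(s\) and with constant Milnor number. Germs joined by deformations form a \emph{deformation class}. A deformation matches the sectors of its two ends. It also identifies the homology groups \(H_1(F, \ZZ)\) of their complex Milnor fibers, so we can compare the \emph{periods}
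\[ I_\gamma(t) = \int_{\gamma(t)} \theta, \qquad \gamma \in H_1(F, \ZZ). \]

\subsection{Main results}

Our first result recovers the function, together with the form, from the periods. A branch of \(f = 0\) is called \emph{real} if it is stable under complex conjugation.

\begin{introthm} \label{thmA}
Let \((f, \omega)\) and \((f', \omega')\) be joined by a deformation, and assume that all branches of \(f = 0\) are real. If \(I_\gamma = I'_\gamma\) for every \(\gamma \in H_1(F, \ZZ)\), then the two germs are isomorphic.
\end{introthm}

The statement is global. The two germs need not be close, and nothing is assumed about the periods at intermediate values of \(s\). It also differs from the Torelli theorems of M.~Saito \cite{Sai91} and Hertling \cite{Her02}, whose datum is the whole Brieskorn lattice. Here we are given only one of its elements.

Let \(h\) be the monodromy and let \(\var : H_1(F, \partial F) \longrightarrow H_1(F)\) be the variation isomorphism \cite{AGV88}. The \emph{real cycles} of \(f\) are the classes \(\var \sigma_j\) if \(f\) changes sign, and the class of the oval otherwise. Cycles over \(t < 0\) are carried to \(t > 0\) along the upper half circle. The next theorem solves the local analytic completeness problem in one degree of freedom, for every deformation class.

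\begin{introthm} \label{thmB}
For a deformation class \(\mathcal{T}\), the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item Whenever the two ends of a deformation in \(\mathcal{T}\) have the same local actions, they are isomorphic.
\item The real cycles generate \(H_1(F, \CC)\) as a \(\CC[h]\)-module.
\end{enumerate}
\end{introthm}

The necessity of ii) can be seen with a fixed function, and it accounts for the examples in \cite{MV23}. The substance of the theorem is that, under ii), the actions also determine all the moduli of \(f\). The condition holds for classes with arbitrarily many moduli and rupture divisors.

\begin{introprop} \label{propC}
If all branches of \(f = 0\) are real and smooth, then the real cycles generate \(H_1(F, \CC)\) as a \(\CC[h]\)-module.
\end{introprop}

When ii) fails, one may hope to complete the local actions by adding the periods over the remaining complex cycles. This works for a fixed function, and by Theorem~\ref{thmA} it works when all branches are real. It does not work in general.

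\begin{introthm} \label{thmD}
There are positive definite binary forms \(f, f'\) of degree \(10\) such that the germs \((f, \dd x \wedge \dd y)\) and \((f', \dd x \wedge \dd y)\) are joined by a deformation and have the same periods, while the complex curves \(f = 0\) and \(f' = 0\) are not analytically equivalent.
\end{introthm}

The proof of Theorem~\ref{thmA} has two parts. On a rupture divisor of the resolution, the leading term of \(\theta\) is a Schwarz--Christoffel form. Loeser's bounds for the residue numbers \cite{Loe88} make its polygon convex, and the periods give the lengths of the sides. This produces local isomorphisms along the exceptional divisor. They differ by Hamiltonian flows, so the obstruction to gluing them is a linear one, and we show that the periods detect it. Describing moduli by such gluings is an idea from the theory of singular foliations, see Mattei \cite{Mat91}. Theorem~\ref{thmD} comes from the cone angles of the period maps of Deligne--Mostow \cite{DM86} and Thurston \cite{Thu98}.

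All our results are local and analytic, and they take the deformation class as given. Whether the actions determine that class is left open, see Question~\ref{question}.

\section{Numerical data of the resolution} \label{sec-data}

If \(f\) is a Morse function, the isochore Morse lemma \cite{Vey77} gives coordinates in which \(\omega = \dd x \wedge \dd y\) and \(f\) is a function of \(xy\) or of \(x^2 + y^2\). The period of the vanishing cycle then determines the germ within its class, and the real cycles span \(H_1(F, \CC)\). Thus Theorems~\ref{thmA} and~\ref{thmB} and Proposition~\ref{propC} hold in this case. From now on, \(f\) is not Morse.

\subsection{Residue numbers}

Let \(\pi : Y \longrightarrow (\CC^2, 0)\) be the minimal embedded resolution of \(f\), and put \(E = \pi^{-1}(0)\). We keep the names \(f, \omega, \theta\) for the pull-backs and write
\[ D = \Div(f) = \sum_i N_i E_i, \qquad \Div(\omega) = \sum_i (\nu_i - 1) E_i, \qquad \alpha_i = \nu_i / N_i. \]
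The components of \(D\) outside \(E\) are the \emph{branches}, and they have \(N_i = \nu_i = 1\). The singular points of \(D\) are the \emph{corners}.

Let \(E_i\) be exceptional. We denote by \(r_i\) the number of its corners, by \(E_i^\circ\) their complement, and we set \(\kappa_i = -E_i^2\). We call \(E_i\) an \emph{end} if \(r_i = 1\) and a \emph{rupture} divisor if \(r_i \geq 3\). By minimality, \(\kappa_i \geq 2\) unless \(E_i\) is rupture. In particular, rupture divisors exist. The relation \(D \cdot E_i = 0\) and adjunction give
\begin{equation} \label{eq-adj}
\sum_j N_j = \kappa_i N_i, \qquad \sum_j (\nu_j - 1) = \kappa_i \nu_i - 2,
\end{equation}
where \(j\) runs over the neighbors of \(E_i\). Hence the residue numbers
\[ \epsilon_{ij} = \nu_j - \alpha_i N_j = N_j (\alpha_j - \alpha_i) \]
satisfy
\begin{equation} \label{eq-sum}
\sum_j (1 - \epsilon_{ij}) = 2.
\end{equation}

\begin{proposition}[{\cite[Prop. II.3.1]{Loe88}}] \label{prop-loeser}
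If \(E_i\) is a rupture divisor, then \(-1 < \epsilon_{ij} < 1\) for every neighbor \(E_j\).
\end{proposition}

By \eqref{eq-sum}, a rupture divisor therefore has at most one residue number that is not positive.

\subsection{Chains}

If \(r_i = 2\), the two residue numbers at \(E_i\) are opposite. So \(\alpha\) is strictly monotone or constant along any path whose inner vertices have two neighbors. Such a path from a rupture divisor to an end is called a \emph{dead chain}. The next lemma is a variant of Veys' ordering of the resolution graph \cite{Veys95}.

\begin{lemma} \label{lemma-path}
Every rupture divisor is joined to a branch by a path along which \(\alpha\) strictly increases. In particular, \(0 < \alpha_i < 1\) for every rupture divisor \(E_i\).
\end{lemma}

\begin{proof}
First consider a dead chain \(E_0, E_1, \dots, E_l\), with \(E_0\) rupture. Put \(e_j = \nu_j - \alpha_0 N_j\) for \(j \leq l\), and \(e_{l+1} = 1\). Then \(e_0 = 0\), and \eqref{eq-adj} gives \(e_{j-1} + e_{j+1} = \kappa_j e_j\) for \(1 \leq j \leq l\). Since \(\kappa_j \geq 2\), it follows that \(\epsilon_{01} = e_1 = 1/n\) for an integer \(n \geq 2\). Moreover, \(n = 2\) only if \(l = 1\) and \(\kappa_1 = 2\).

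Suppose that the lemma fails, and let \(E_i\) be a counterexample with \(\alpha_i\) maximal. Leaving \(E_i\) in a direction with \(\epsilon_{ij} > 0\), the value of \(\alpha\) increases until we reach a rupture divisor, a branch or an end. The first two cases are excluded by the choice of \(E_i\). So all these directions are dead chains, and there are at least two of them.

Some direction contains a branch, so it has \(1 - \epsilon_{ij} \geq 1\). By \eqref{eq-sum}, there are exactly two dead chains and both have \(n = 2\). They consist of two \((-2)\)-curves \(E_j, E_k\) meeting only \(E_i\). Then \((E_j - E_k)/2\) has integral intersection with every exceptional component. This contradicts the unimodularity of the intersection form.
\end{proof}

A \emph{level chain} is a maximal path, with at least one edge, along which \(\alpha\) is constant. It cannot contain an end, whose residue number is \(-1\). It cannot contain a branch either, since it would then reach a rupture divisor with \(\alpha = 1\). Hence a level chain joins two rupture divisors, and its inner vertices have \(r_i = 2\).

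\section{Periods along the exceptional divisors} \label{sec-periods}

We say that \(f\) is \emph{admissible} if every exceptional component is stable under conjugation, and every exceptional component with a non-real corner has \(r_i = 3\). Non-real corners then lie on branches. If all branches are real, so are all the centers blown up and all the corners, and \(f\) is admissible. We will prove the following slightly stronger form of Theorem~\ref{thmA}.

\begin{theorem} \label{thm-adm}
If two admissible germs are joined by a deformation and have the same periods, then they are isomorphic.
\end{theorem}

In this section and the next we fix such a deformation. Objects at \(s = 1\) carry a prime. A \(\mu\)-constant family of plane curves has a simultaneous embedded resolution, obtained by blowing up sections \cite[Ch.~II]{GLS07}. So the data of Section~\ref{sec-data} and the action of conjugation do not depend on \(s\).

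\subsection{Initial forms}

Let \(E_i\) be exceptional, with normal bundle \(\cN_i\). The lowest order terms of \(f\) and \(\omega\) along \(E_i\) define a function \(f_i\) and a \(2\)-form \(\omega_i\) on the total space of \(\cN_i\).

Choose a real coordinate \(z\) on \(E_i\) with a corner at \(z = \infty\). If \(E_i\) is rupture and has a residue number \(\leq 0\), we put that corner at infinity. If \(E_i\) has non-real corners, we put them at \(\pm \sqrt{-1}\). Let \(p_j\) be the finite corners, and write \(\epsilon_j\) and \(\epsilon_\infty\) for the residue numbers. For a suitable real fiber coordinate \(e\),
\begin{equation} \label{eq-initial}
f_i = \pm\, e^{N_i} \prod_j (z - p_j)^{N_j}, \qquad \omega_i = B\, e^{\nu_i - 1} \prod_j (z - p_j)^{\nu_j - 1}\, \dd e \wedge \dd z,
\end{equation}
with \(B \in \RR \setminus \{0\}\). On a rupture divisor, \(0 < \epsilon_j < 1\) at every finite corner.

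At a corner \(E_i \cap E_j\) we use coordinates \((x, y)\) with
\begin{equation} \label{eq-corner}
E_i = \{x = 0\}, \qquad E_j = \{y = 0\}, \qquad f = \pm x^{N_i} y^{N_j},
\end{equation}
and we take them real if the corner is real. All these coordinates are chosen continuously in \(s\). In particular, the signs in \eqref{eq-initial} and \eqref{eq-corner}, the sign of \(B\) and the order of the real \(p_j\) are constant.

An isomorphism \(\psi_i : \cN_i \longrightarrow \cN'_i\) is called \emph{positive} if it has the form
\[ (e, z) \longmapsto (a e,\, b z + b_0), \qquad a, b > 0, \quad b_0 \in \RR, \]
and satisfies \(\psi_i^* f'_i = f_i\) and \(\psi_i^* \omega'_i = \omega_i\). Suppose that \(z \mapsto bz + b_0\) takes each \(p_j\) to \(p'_j\). The condition on \(f_i\) determines \(a > 0\). By \eqref{eq-sum}, the condition on \(\omega_i\) then becomes
\begin{equation} \label{eq-B}
|B| = |B'|\, b^{-\epsilon_\infty}.
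\end{equation}

\subsection{The Milnor fiber at radius zero}

We use A'Campo's model of the Milnor fiber \cite{AC75}. The argument of \(f\) extends to the real oriented blow-up of \(Y\) along \(D\). Let \(F_0\) be the set of points of this blow-up that lie above \(E\) and have \(\arg f = 0\). It is a compact surface, identified with \(F\) by letting \(t \to 0^+\). Its part above \(E_i\) is an \(N_i\)-sheeted cyclic cover of \(E_i\), with the corners replaced by circles. Over \(E_i^\circ\) this cover is the curve \(\{f_i = 1\} \subset \cN_i\).

Let \(\gamma\) be a closed curve in \(\{f_i = 1\}\). Rescaling the normal direction by \(t^{1/N_i}\) gives the usual formula for the leading term of its period,
\begin{equation} \label{eq-leading}
\lim_{t \to 0^+} t^{1 - \alpha_i} I_\gamma(t) = \int_\gamma \frac{\omega_i}{\dd f_i} = \frac{B}{N_i} \int_\gamma \prod_j (z - p_j)^{\epsilon_j - 1} \dd z.
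\end{equation}
The last equality holds up to a constant of modulus one, which depends on the choice of branches.

\subsection{Polygons}

The periods \eqref{eq-leading} will be read as side lengths.

\begin{lemma} \label{lemma-SC}
Let \(m \geq 2\) and \(\epsilon_1, \dots, \epsilon_m \in (0,1)\), with \(\sum (1 - \epsilon_j) < 2\). For \(C > 0\) and \(p_1 < \dots < p_m\), put
\[ \rho = C \prod_j |z - p_j|^{\epsilon_j - 1} |\dd z|, \qquad \ell_j = \int_{p_j}^{p_{j+1}} \rho, \qquad 1 \leq j < m. \]
If a second set of data \(C', p'_j\) has the same lengths \(\ell_j\), then an increasing real affine map takes each \(p_j\) to \(p'_j\) and pulls \(\rho'\) back to \(\rho\).
\end{lemma}

\begin{proof}
The Schwarz--Christoffel integral \(S(z) = C \int^z \prod (\zeta - p_j)^{\epsilon_j - 1} \dd \zeta\) has positive turning angles, with sum less than \(2\pi\). It therefore maps the upper half-plane conformally onto a convex polygon, possibly unbounded \cite{DT02}. The vertex \(S(p_j)\) has angle \(\pi \epsilon_j\), and the side from \(S(p_j)\) to \(S(p_{j+1})\) has length \(\ell_j\). The other two sides leave \(S(p_1)\) and \(S(p_m)\) in prescribed directions.

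These data fix the lines containing all the sides, and hence the polygon, up to a rigid motion \(M\). So \((S')^{-1} \circ M \circ S\) is an automorphism of the upper half-plane with \(p_j \mapsto p'_j\) and \(\infty \mapsto \infty\). It is the required map, because \(\rho = |\dd S|\).
\end{proof}

At a corner \(q = E_i \cap E_j\), the tangent space of \(\cN_i\) is \(T_q E_i \oplus T_q E_j = T_q Y\). If both components are exceptional, we can thus compare the differentials of \(\psi_i\) and \(\psi_j\) at \(q\). Choose one corner in each level chain and call it \emph{critical}.

\begin{proposition} \label{prop-psi}
There are positive isomorphisms \(\psi_i\), one for each exceptional component, such that \(\dd_q \psi_i = \dd_q \psi_j\) at every non-critical corner \(q = E_i \cap E_j\) of two exceptional components.
\end{proposition}

\begin{proof}
Let \(E_i\) be a rupture divisor with real corners. The Pochhammer loop around two consecutive points \(p_j, p_{j+1}\) is a commutator, so it lifts to a closed curve \(\gamma\) in the cyclic cover. We choose \(\gamma\) continuously in \(s\). The absolute value of \eqref{eq-leading} is
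\[ \frac{4}{N_i} \sin(\pi \epsilon_j) \sin(\pi \epsilon_{j+1})\, \ell_j, \]
where \(\ell_j\) is computed with \(C = |B|\). Since the periods agree, \(\ell_j = \ell'_j\). Also \(\sum_j (1 - \epsilon_j) = 1 + \epsilon_\infty < 2\), by Proposition~\ref{prop-loeser}. Lemma~\ref{lemma-SC} now gives an affine map satisfying \eqref{eq-B}, and hence \(\psi_i\).

If \(E_i\) has non-real corners, the Pochhammer integral around them is \(B\) times a nonzero Beta integral that does not depend on \(s\). So \(B = B'\), and we take \(\psi_i(e, z) = (e, z)\).

If \(r_i \leq 2\) and \(\epsilon_\infty \neq 0\), there is at most one finite corner, and we solve \eqref{eq-B} for \(b\).

The remaining components are the inner vertices of the level chains. On such an \(E_j\), the forms \(f_j\) and \(\omega_j\) are monomials in linear coordinates centered at either corner \(q\). They coincide with the leading monomials of \(f\) and \(\omega\) at \(q\). If \(\psi_i\) is already defined on the neighbor through \(q\), then \(\dd_q \psi_i\) respects these monomials and so defines \(\psi_j\). We proceed in this way from both ends of the chain towards its critical corner.

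It remains to check a corner \(q = E_i \cap E_j\) outside the level chains. In the coordinates \eqref{eq-corner}, both differentials are diagonal with positive entries, and both respect the leading monomials of \(f\) and \(\omega\). Their quotient \(\operatorname{diag}(u, v)\) satisfies
\[ u^{N_i} v^{N_j} = u^{\nu_i} v^{\nu_j} = 1. \]
As \(u, v > 0\) and \(\alpha_i \neq \alpha_j\), we get \(u = v = 1\).
\end{proof}

Over a real corner, each \(\psi_i\) acts as the identity in the coordinates \((\arg x, \arg y)\). So the \(\psi_i\) induce a homeomorphism \(\psi : F_0 \longrightarrow F'_0\), also at the critical corners.

\begin{lemma} \label{lemma-marking}
The map \(\psi\) induces on homology the identification given by the deformation.
\end{lemma}

\begin{proof}
If the corners of \(E_i\) are real, choose a continuous family of homeomorphisms \(\chi_s : E_i \longrightarrow E_{i,s}\), starting at the identity. We may assume that they preserve both half-planes, move each \(p_j\) to \(p_j(s)\) by a local translation, and are the identity near \(\infty\). If \(E_i\) has non-real corners, take \(\chi_s(z) = z\).

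These families lift to the covers. By continuity, the lifts are the identity in the coordinates \((\arg x, \arg y)\) over the real corners. Hence they glue to a trivialization of the family of surfaces \(F_{0,s}\).

The linear homotopy from \(\chi_1\) to \(z \mapsto bz + b_0\) sends \(E_i^\circ\) into \((E'_i)^\circ\). Near each corner it consists of affine maps with positive slope. So it lifts to a homotopy that is stationary over the corners. The final lift agrees with \(\psi\) over \(z = \infty\), and thus everywhere.
\end{proof}

\section{Proof of Theorem A}

In this section, sheaves on \(Y\) are restricted topologically to \(E\). A section over an open set \(U \subset E\) is thus a germ along \(U\).

\subsection{The Hamiltonian flow}

Let \(X\) be the meromorphic vector field on \(Y\) with \(X(f) = 0\) and \(\theta(X) = 1\). At a point of \(E_i^\circ\), take coordinates \((x, z)\) with \(f = \pm x^{N_i}\). At a corner, take the coordinates \eqref{eq-corner}. In both cases
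\begin{equation} \label{eq-X}
X = u\, m^{-1} \xi,
\end{equation}
where \(u\) is a unit and
\[
\begin{aligned}
m &= x^{\nu_i - N_i}, & \xi &= \partial_z && \text{at a point of } E_i^\circ, \\
m &= x^{\nu_i - N_i} y^{\nu_j - N_j}, \quad & \xi &= N_j x \partial_x - N_i y \partial_y \quad && \text{at a corner.}
\end{aligned}
\]
At a corner, we denote the flow of \(\xi\) by \(R^\sigma(x, y) = (x \exp(N_j \sigma),\, y \exp(-N_i \sigma))\).

Put \(a_i = \nu_i - N_i\) if \(E_i\) is an end or a branch, and \(a_i = \nu_i - N_i + 1\) otherwise. Let \(\cJ\) be the ideal of the union of the exceptional components that are not ends, and set
\[ \cA = \OO_Y\Big(-\sum_i a_i E_i\Big) \subset \OO_Y(*D). \]
Locally, \(\cA = m \cJ\). Every corner lies on the zero set of \(\cJ\).

A \emph{local isomorphism} at \(q \in E\) is a biholomorphic germ \(\Phi : (Y, q) \longrightarrow (Y', q')\) with \(f' \circ \Phi = f\) that takes each \(E_i\) through \(q\) to \(E'_i\). It induces a germ of a map \(\ini_i \Phi : \cN_i \longrightarrow \cN'_i\). Given a function \(g\) and a point \(p \notin D\), we write \((g * \Phi)(p)\) for the point reached from \(\Phi(p)\) by following \(X'\) along the complex time segment \([0, g(p)]\).

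\begin{lemma} \label{lemma-flow}
Let \(\Phi\) be a local isomorphism at \(q\).
\begin{enumerate}[label=\roman*)]
\item If \(g \in \cA_q\), then \(g * \Phi\) is defined near \(q\), extends holomorphically across \(D\), and maps \(E\) into \(E'\). On the fibers of \(f\),
\[ (g * \Phi)^* \theta' = \Phi^* \theta' + X(g)\, \theta. \]
\item Let \(q \in E_i^\circ\), and let \(\Psi\) be a local isomorphism with \(\ini_i \Psi = \ini_i \Phi\). Then \(\Psi = g * \Phi\) for a unique germ \(g\) of order greater than \(\nu_i - N_i\) along \(E_i\). Moreover, \(k * \Psi = (k + g) * \Phi\) for every \(k \in \cA_q\).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \(q \in E_i^\circ\). Here \(m\) is a first integral. So \(g * \Phi\) is obtained by following the holomorphic field \(m X' = u \partial_z\) for the holomorphic time \(g / (m \circ \Phi)\). If \(E_i\) is not an end, this time vanishes on \(E_i\), and the flow is defined.

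If \(E_i\) is an end, then \((E'_i)^\circ \cong \CC\) is simply connected. Since \(m\) is a multiple of a power of \(f'\), the field \(m X'\) extends along all of \((E'_i)^\circ\). By \eqref{eq-initial}, its restriction to this line is constant, hence complete. So the flow is defined in this case too.

For ii), the maps \(\Phi\) and \(\Psi\) have the same \(x\)-component, and their \(z\)-components \(z_\Phi, z_\Psi\) agree on \(E_i\). The solution is
\[ g = (m \circ \Phi) \int_{z_\Phi}^{z_\Psi} \frac{\dd z}{u}. \]
The last assertion is the group law for the flow of \(m X'\).

Now let \(q\) be a corner. By \eqref{eq-X}, the field \(X'\) goes from \(p\) to \(R^\sigma(p)\) in time \(m(p) \tau(p, \sigma)\), where \(\tau\) is holomorphic, \(\tau(p, 0) = 0\) and \(\partial_\sigma \tau(q', 0) \neq 0\). The function \(g / (m \circ \Phi)\) is holomorphic and vanishes at \(q\). The implicit function theorem gives \(g * \Phi = R^\sigma \circ \Phi\), for a holomorphic function \(\sigma\) vanishing at \(q\).

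The formula in i) holds because \(\theta'(X') = 1\).
\end{proof}

\subsection{The cocycle of times}

At a critical corner \(q = E_i \cap E_j\), the monomial \(m\) is a constant multiple of a branch of \(f^{\alpha_i - 1}\). So \(m X'\) is a holomorphic field vanishing at \(q'\), and its flow \(\varphi^c\) preserves \(f'\) and \(\omega'\). Its linear part is a nonzero real multiple of \(\xi\). Hence there is a real number \(c = c_q\) with
\[ \dd_{q'} \varphi^c \circ \dd_q \psi_j = \dd_q \psi_i. \]

\begin{lemma} \label{lemma-lifts}
For every \(q \in E\) there is a local isomorphism \(\Phi_q\) with \(\ini_i \Phi_q = \psi_i\) for all exceptional components \(E_i\) through \(q\), with one modification: at a critical corner as above, \(\ini_j \Phi_q = \ini_j \varphi^c \circ \psi_j\). The \(\Phi_q\) can be chosen compatibly with conjugation.
\end{lemma}

\begin{proof}
At a point of \(E_i^\circ\), the coordinates \((x, z)\) identify \((Y, f)\) with \((\cN_i, f_i)\). We take \(\psi_i\) itself, read in such coordinates.

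At a corner, \(\psi_i\) has the form \(R^{\sigma_1(y)}\), because it preserves \(x^{N_i} y^{N_j}\). If \(E_j\) is a branch, this formula defines \(\Phi_q\). Otherwise, the map prescribed along \(E_j\) has the form \(R^{\sigma_2(x)}\). The two differentials at \(q\) are positive and equal, so \(\sigma_1\) and \(\sigma_2\) can be taken real, with \(\sigma_1(0) = \sigma_2(0)\). We set
\[ \Phi_q = R^{\sigma_1(y) + \sigma_2(x) - \sigma_1(0)}. \]
We use real coordinates at real points and conjugate coordinates at conjugate points.
\end{proof}

Choose a finite cover of \(E\), stable under conjugation, by small open sets \(U\) carrying such maps \(\Phi_U\). We may assume that each corner lies in exactly one set, and that the sets containing corners are pairwise disjoint. The maps \(\ini_i \Phi_U\) preserve the initial forms of \(\omega\), so
\[ \Phi_U^* \theta' = (1 + w_U)\, \theta, \qquad w_U \in \cJ(U). \]

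Lemma~\ref{lemma-flow}~ii) gives functions \(g_{UV} \in \cA(U \cap V)\) with \(\Phi_U = g_{UV} * \Phi_V\). There is one exception. If \(U\) contains a critical corner \(E_i \cap E_j\), then on \(U \cap V \cap E_j^\circ\) we apply the lemma to \(\varphi^{-c} \circ \Phi_U\) and \(\Phi_V\), and add \(c\, m\) to the result. There we have
\begin{equation} \label{eq-critical}
g_{UV} \in c\, m + \cA,
\end{equation}
and we put \(g_{VU} = -g_{UV}\). By uniqueness, \((g_{UV})\) is a cocycle with values in \(\OO_Y(*D)\). It satisfies \(w_U - w_V = X(g_{UV})\).

\begin{proposition} \label{prop-mero}
There are sections \(k_U\) of \(\OO_Y(*D)\) over \(U\) such that
\[ k_U - k_V = g_{UV}, \qquad X(k_U) = w_U. \]
\end{proposition}

\begin{proof}
The sheaf \(\OO_Y(*D)\) is the union of the sheaves \(f^{-n} \OO_Y \cong \OO_Y\), and \(R^1 \pi_* \OO_Y = 0\). So \(H^1(E, \OO_Y(*D)) = 0\), and the first equation can be solved. The functions \(w_U - X(k_U)\) then glue to an element \(w \in \OO_{\CC^2, 0}[1/f]\). We claim that
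\begin{equation} \label{eq-difference}
\int_{\gamma(t)} w\, \theta = I'_\gamma(t) - I_\gamma(t).
\end{equation}

Let \(\gamma(t)\) be closed curves converging to a closed curve \(\gamma \subset F_0\). Cut \(\gamma(t)\) into arcs \([p_{l-1}, p_l]\), each lying near a set \(U_l\). Map the \(l\)-th arc by \(\Phi_{U_l}\), and join consecutive images by the flow segments of time \(g_{U_{l+1} U_l}(p_l)\). This gives a closed curve in the fiber \(f' = t\).

As \(t \to 0^+\), this curve converges to \(\psi(\gamma)\), except near the critical corners. There the limit is homotopic to \(\psi(\gamma)\) through the maps \(\varphi^{\lambda c}\), \(\lambda \in [0,1]\). By Lemma~\ref{lemma-marking}, the integral of \(\theta'\) over the curve is \(I'_\gamma(t)\). On the other hand, this integral equals
\[ \sum_l \Big( \int_{p_{l-1}}^{p_l} (1 + w_{U_l})\, \theta + k_{U_{l+1}}(p_l) - k_{U_l}(p_l) \Big). \]
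Since \(w_U \theta = w \theta + \dd k_U\) on the fiber, the terms involving the \(k_U\) cancel. This proves \eqref{eq-difference}.

So all periods of \(w \theta\) vanish. For large \(n\), the function \(f^n w\) lies in the Jacobian ideal of \(f\), and \(f^n w \theta\) is the restriction to the fibers of a holomorphic \(1\)-form on \((\CC^2, 0)\). By the theorems of Brieskorn \cite{Bri70} and Sebastiani \cite{Seb70}, a holomorphic \(1\)-form with zero periods lies in \(\dd \OO + \OO\, \dd f\). Hence \(w = X(k)\) for some \(k \in \OO_{\CC^2, 0}[1/f]\). We replace each \(k_U\) by \(k_U + k\).
\end{proof}

\subsection{Polar parts}

We want to correct \(\Phi_U\) by the flow of time \(-k_U\). This requires \(k_U\) to lie in \(\cA\).

\begin{proposition} \label{prop-polar}
All the constants \(c_q\) vanish, and the functions \(k_U\) in Proposition~\ref{prop-mero} can be chosen in \(\cA(U)\).
\end{proposition}

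\begin{proof}
Since \(X(k_U) \in \cJ\), formula \eqref{eq-X} gives \(\xi(k_U) \in \cA\). Expand \(k_U\) in the local coordinates. Every monomial of the expansion that is not in \(\cA\) must be annihilated by \(\xi\). It is therefore a constant multiple of a power \(f^\beta\), with \(\beta N_i \in \ZZ\) for each component \(E_i\) through the point.

Say that \(\beta\) \emph{occurs on} \(E_i\) if \(\beta N_i < a_i\) and \(k_U\) has a nonzero term of exponent \(\beta\) at the points of \(E_i\). On the side \(E_j\) of a critical corner, we use \(k_U - c\, m\) in place of \(k_U\). By \eqref{eq-critical}, the terms with \(\beta N_i < a_i\) agree on all overlaps along \(E_i\). As \(E_i^\circ\) is connected, the definition depends neither on the point nor on \(U\).

Reading the expansion at a non-critical corner \(E_i \cap E_j\) gives the following rule.
\begin{equation} \label{eq-rule}
\text{If } \beta \text{ occurs on } E_i \text{ and } \beta N_j < a_j, \text{ then } \beta \text{ occurs on } E_j.
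\end{equation}
We claim that an exponent \(\beta\) that occurs on some \(E_i\) also occurs on a branch. Note that \(\beta + 1 \leq \alpha_i\), because \(\beta N_i\) is an integer. By \eqref{eq-rule}, \(\beta\) passes to every neighbor with a larger value of \(\alpha\). There are four cases.

If \(E_i\) is rupture, the claim follows from Lemma~\ref{lemma-path}.

If \(E_i\) is an inner vertex of a level chain, then \(\beta\) passes along the chain, away from the critical corner, to a rupture divisor.

If \(E_i\) is an end, number its dead chain as \(E_0, \dots, E_l = E_i\), and put \(d_j = \nu_j - (\beta + 1) N_j\). The definition of \(a_i\) gives \(d_l \geq 1\). By \eqref{eq-adj},
\[ d_{l-1} = \kappa_l d_l - 1, \qquad d_{j-1} = \kappa_j d_j - d_{j+1} \quad \text{for } 1 \leq j < l. \]
Since \(\kappa_j \geq 2\), we get \(d_0 \geq d_1 \geq \dots \geq d_l \geq 1\). Thus \(\beta N_j < a_j\) along the chain, and \(\beta\) passes to the rupture divisor \(E_0\).

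In the remaining case, \(r_i = 2\) and the residue numbers at \(E_i\) are nonzero. Then \(\beta\) passes in the direction of increasing \(\alpha\) to a rupture divisor, an end or a branch. This proves the claim.

On a branch \(N_i = 1\) and \(a_i = 0\). So only negative integers can occur. At a critical corner, the exponent of \(m\) is \(\alpha_i - 1\), which lies in \((-1, 0)\) by Lemma~\ref{lemma-path}. It therefore occurs on neither side of the corner. So \(m\) has coefficient zero both in \(k_U\) and in \(k_U - c\, m\), and \(c = 0\).

Finally, a negative integer \(\beta\) satisfies \(\beta N_i < a_i\) for all \(i\). The coefficient of \(f^\beta\) in \(k_U\) is then locally constant and independent of \(U\). As \(E\) is connected, subtracting one polynomial in \(1/f\) from all the \(k_U\) brings them into \(\cA\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-adm} and~\ref{thmA}]
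Take \(k_U\) as in Proposition~\ref{prop-polar}. The equations for the \(k_U\) are linear and invariant under conjugation. After averaging, we may assume that the family \((k_U)\) is invariant too.

By Lemma~\ref{lemma-flow}, the maps \((-k_U) * \Phi_U\) are holomorphic and agree on the overlaps. They define a map \(\Phi\) from a neighborhood of \(E\) to \(Y'\), which commutes with conjugation and satisfies
\[ \Phi(E) \subset E', \qquad f' \circ \Phi = f, \qquad \Phi^* \theta' = \theta. \]
Hence \(\Phi^* \omega' = \omega\). The composite \(\pi' \circ \Phi\) descends to a real analytic germ that fixes the origin. This germ is invertible, because it takes one area form to the other.
\end{proof}

\section{Proof of Theorem B}

We first show that condition ii) places us in the setting of Theorem~\ref{thm-adm}.

\begin{lemma} \label{lemma-adm}
If the real cycles generate \(H_1(F, \CC)\) as a \(\CC[h]\)-module, then \(f\) is admissible.
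\end{lemma}

\begin{proof}
Assume that \(f\) changes sign. Since \(\var\) commutes with \(h\), the arcs \(\sigma_j\) generate \(H_1(F, \partial F; \CC)\) as a \(\CC[h]\)-module. The components of \(\partial F\) correspond to the branches, and \(h\) preserves each of them. The arcs have no endpoints on components that correspond to non-real branches. But any two components are joined by a path in \(F\). So all branches are real.

Assume now that \(f\) has an extremum. The module \(H_1(F, \CC)\) is cyclic, so each eigenspace of \(h\) has dimension at most one. The classes of the boundary components are invariant and satisfy only one relation. Hence there are exactly two branches, and they are conjugate.

Let \(E_i\) be a component with \(\kappa_i = 1\), and let \(\lambda\) be a primitive \(N_i\)-th root of unity. The monodromy acts on the part of \(F_0\) above \(E_i^\circ\) by a deck transformation. The \(\lambda\)-eigenspace of its first homology is the homology of a rank one local system on \(E_i^\circ\). By \eqref{eq-adj}, we have \(0 < N_j < N_i\) for all neighbors, so all local monodromies are nontrivial. The eigenspace thus has dimension \(r_i - 2 \geq 1\) and a nondegenerate Hermitian intersection form. In particular, it embeds in \(H_1(F, \CC)\).

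It follows that \(r_i = 3\). Also \(E_i\) is stable under conjugation, since otherwise its conjugate would give a second, orthogonal eigenvector.

Every center of the resolution precedes, or equals, the center of a component with \(\kappa_i = 1\). So all centers are real. A component with \(\kappa_i = 1\) meets at most two exceptional components. It therefore meets a branch, and hence both branches. The corners of all the other exceptional components are then real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume ii), and take a deformation whose ends have the same local actions. If \(f\) changes sign, continue \(T_j\) analytically, keeping the endpoints of \(\sigma_j(t)\) on the complexified transversals. After one turn around \(t = 0\), it changes by the period of \(\var \sigma_j\). Since \(T_j - T'_j\) is single-valued, the periods of the real cycles agree. In the case of an extremum, this is the hypothesis itself.

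By analytic continuation, the periods agree on the whole \(\CC[h]\)-module generated by the real cycles, which is \(H_1(F, \CC)\). Lemma~\ref{lemma-adm} and Theorem~\ref{thm-adm} now give i).

Conversely, assume that the real cycles generate a proper submodule, and let \((f, \omega)\) be a germ in \(\mathcal{T}\). The annihilator of this submodule in \(H^1(F, \CC)\) contains an eigenvector \(v\) of the monodromy. For a suitable \(\beta\), the section \(t^\beta v\) of the cohomology bundle is single-valued. By the regularity of the Gauss--Manin connection \cite{Bri70}, after increasing \(\beta\) by an integer it is the class of \(\eta / \dd f\) for a holomorphic \(2\)-form \(\eta\).

If \(f\) changes sign, the integrals of \(\eta / \dd f\) over the arcs \(\sigma_j(t)\) are single-valued and of moderate growth, hence meromorphic. If \(f\) has an extremum, the integral over the oval is zero. The arcs and the oval are real, so the real and imaginary parts of \(\eta\) have the same property. At least one of them has a nonzero period. We may thus take \(\eta\) real. After multiplying it by a power of \(f\), we may also assume that \(\eta(0) = 0\) and that the integrals over the arcs are holomorphic.

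The germs \((f, \omega + s \eta)\), \(s \in [0,1]\), then have the same local actions. For some \(\gamma \in H_1(F, \ZZ)\), their periods \(I_\gamma\) are pairwise different. But the periods of a germ over all integral cycles form a countable set, which depends only on its isomorphism class. So these germs fall into uncountably many classes, and i) fails.
\end{proof}

\section{Two families of examples}

\subsection{Smooth real branches}

\begin{proof}[Proof of Proposition~\ref{propC}]
It suffices to show that the arcs \(\sigma_j\) and their images under the powers of \(h\) span \(H_1(F_0, \partial F_0)\).

Since the branches are smooth, no corner of \(E\) is ever blown up. Root the dual graph at the first exceptional component. Every exceptional component then has at least one child, which is a branch or a later exceptional component. On each \(E_i\), choose a real coordinate for which the parent lies at infinity. On the root, put a real point of \(E_i^\circ\) at infinity. The children meet \(E_i\) at points \(p_1 < \dots < p_m\).

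Let \(P_i\) be the part of \(F_0\) above \(E_i\) and its descendants, and let \(Q_i \subset P_i\) be the part above the descendants. For a child that is a branch, the latter is a boundary circle. We prove, by induction from the leaves, that the translates of the arcs span the image of \(H_1(P_i, P_i \cap \partial F_0)\) in \(H_1(F_0, \partial F_0)\). Consider the exact sequence
\[ H_1(Q_i, Q_i \cap \partial F_0) \longrightarrow H_1(P_i, P_i \cap \partial F_0) \longrightarrow H_1(P_i, Q_i). \]
The first group is covered by the induction hypothesis. The plane retracts onto the union of small discs around the \(p_j\) and the intervals \([p_j, p_{j+1}]\). So the last group is spanned by the lifts of these intervals. The monodromy permutes the lifts of one interval transitively.

Some real level arc of \(f\) runs along \([p_j, p_{j+1}]\). At each endpoint it turns onto a child. If the child is exceptional, the arc follows it from infinity to the nearest corner and turns again. This continues until the arc reaches a branch. Hence this arc is one of the \(\sigma_k\), and its class in \(H_1(P_i, Q_i)\) is that of a lift of the interval. This completes the induction, and the root gives the result.
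\end{proof}

\subsection{Different curves with the same periods}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let \(P\) be a monic polynomial of degree \(10\) with simple roots. For \(f = x^{10} P(y/x)\) and \(\omega = c\, \dd x \wedge \dd y\), we have, with \(z = y/x\),
\[ \theta = \frac{c}{10}\, t^{-4/5}\, P(z)^{-1/5}\, \dd z. \]
So the periods of the germ are determined by the twisted periods of \(c P^{-1/5} \dd z\) on the complement of the roots in \(\mathbb{P}^1\). Take
\[ P(z) = \big((z - \sqrt{-1})^2 - \delta\big)\big((z + \sqrt{-1})^2 - \delta^*\big)\, Q(z), \]
where \(\delta, \delta^*\) are small and \(Q\) is close to a real sextic \(Q_0\).

Choose \(Q_0\) with simple non-real roots different from \(\pm \sqrt{-1}\), in such a way that the divisor of \((z^2 + 1)^2 Q_0\) has no nontrivial projective symmetry. A general choice works. Indeed, in the coordinate \(\zeta = (z - \sqrt{-1})/(z + \sqrt{-1})\), a symmetry has the form \(\lambda \zeta\) or \(\lambda / \zeta\), while the roots are three general pairs \(\zeta_k, 1/\overline{\zeta}_k\).

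Restrict \(Q\) to a hypersurface through \(Q_0\), defined over \(\RR\) and transversal to the orbit of the group fixing \(\pm \sqrt{-1}\). Let \(v = (c, Q)\), with \(c\) close to \(1\). We regard \((\delta, \delta^*, v)\) as eight complex parameters. The germ is real when \(\delta^* = \overline{\delta}\) and \(v\) is real.

The form has nontrivial monodromy along two small circles around \(\pm \sqrt{-1}\), each enclosing a pair of roots. By Mayer--Vietoris, the twisted homology has a basis made of six cycles outside the circles and one Pochhammer loop inside each circle. The six outer periods form a vector \(\Pi\) that is holomorphic in \((\delta, \delta^*, v)\).

For \(\delta = \delta^* = 0\), the vector \(\Pi\) is the Deligne--Mostow period vector for the weights \(\frac25, \frac25, \frac15, \dots, \frac15\). For weights in \((0,1)\) with sum \(2\), the projectivized period map is a local isomorphism from the moduli space of configurations to projective space \cite[Prop.~3.9]{DM86}. So \(v \mapsto \Pi(0, 0, v)\) is a local isomorphism.

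The substitution \(z = \sqrt{-1} + \delta^{1/2} \tau\) shows that the first inner period is \(\delta^{3/10} u\), where \(u\) is a holomorphic unit. Put \(A = \delta u^{10/3}\), and let \(A^*\) be the holomorphic function obtained from \(A\) by conjugating both the parameters and the value. Up to constants, the inner periods are \(A^{3/10}\) and \((A^*)^{3/10}\).

The functions \((A, A^*, \Pi)\) are local coordinates. Conjugation acts on \(\Pi\) by a constant antilinear involution. So the real parameters are those with \(A^* = \overline{A}\) and \(\Pi\) fixed by this involution. Fix such a \(\Pi\) and a small \(A_0 \neq 0\), and consider the real path
\[ A = A_0 \exp(\sqrt{-1}\, \phi), \qquad 0 \leq \phi \leq \frac{20 \pi}{3}. \]
It is a deformation of positive definite forms with simple roots. The outer periods are constant along it. The inner ones are multiplied by \(\exp(\pm 2 \pi \sqrt{-1}) = 1\). So the two ends have the same periods. Their values of \(A\) differ by a primitive cube root of unity.

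Suppose that the two curves are analytically equivalent for a sequence \(A_0 \to 0\), with \(\Pi = \Pi(0, 0, (1, Q_0))\). Their tangent directions are then related by M\"obius transformations. These transformations cannot degenerate, since at most two roots collide in the limit. So they converge to a symmetry of the divisor of \((z^2 + 1)^2 Q_0\), which is the identity. Our family of divisors is transversal to the \(\mathrm{PGL}_2\)-orbit of that divisor. Hence the two ends eventually have the same \((\delta, \delta^*, Q)\). As \(\Pi\) agrees, they have the same \(c\), and thus the same \(A\). This is a contradiction.

Finally, a rescaling of \((x, y)\) makes \(c = 1\) along the whole deformation.
\end{proof}

Even for smooth real branches, the leading exponent of the actions does not determine the deformation class. The functions \(x \prod_{k=1}^{5} (y - k x^3)\) and \(\prod_{k=1}^{6} (y - k x^2)\) both have twelve sectors, and all their passage times are of order \(|t|^{-3/4}\). This suggests the following question.

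\begin{introquestion} \label{question}
Suppose that two germs have only smooth real branches, and that a bijection between their sectors preserves the cyclic order and the local actions. Do the germs belong to the same deformation class?
\end{introquestion}

\end{document}
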